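\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}

\title{Closed majorants and uniqueness of Green currents\\ on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh and Sibony proved that a class of bidegree $(q,q)$ on a compact K\"ahler
manifold contains at most one positive closed current if an automorphism expands
it faster than the dynamical degree of order $q-1$. We give a short proof of this
theorem. A test form is replaced by an equivalent one which is bounded pointwise
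by a smooth closed form of controlled class. The argument needs no
super-potentials and no regularization, deformation or slicing of currents.
\end{abstract}

\noindent
{\bf AMS classification :} 37F80, 32H50, 32U40.

\noindent
{\bf Key-words :} Green current, dynamical degree, rigid class, $\ddc$-equation.

\section{Introduction}

Consider a holomorphic automorphism $f$ of a compact K\"ahler manifold
$(X,\omega)$ of dimension $k$. The aim of this note is to give a short proof of
the uniqueness theorem of Dinh and Sibony \cite{DS10} for positive closed
currents in the classes expanded by $f$.

In bidegree $(1,1)$, two cohomologous positive closed currents differ by
$\ddc u$, where $u$ is a difference of quasi-p.s.h. functions. Such a function is
exponentially integrable. So its integral against a probability measure of
density at most $M$ is $O(1+\log^+ M)$. Under $n$ iterations of $f$ the density
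grows at most exponentially, and the resulting factor $n$ is harmless. The first
uniqueness results for automorphisms of compact surfaces are due to Cantat
\cite{Cantat}.

On $\P^k$, Dinh and Sibony obtained a similar logarithmic bound in every bidegree
by cutting a negative Green kernel at a suitable level \cite{DS09}. On a general
K\"ahler manifold a negative kernel need not exist \cite{BGS}, and their proof in
\cite{DS10} takes another route. They regularize currents by a family of
transforms parametrized by $\P^1$ and realize this family as the slices of a
current on $\P^1\times X$. They then show that super-potentials are d.s.h. in the
parameter, apply the exponential estimate on $\P^1$, and conclude by an induction
through a scale of $L^p$ spaces. The later versions of the bound in
\cite[Proposition 2.1]{DSmix} and \cite[Section 3.3]{BBR} follow the same scheme.
Ahn's equidistribution theorem \cite{Ahn}, which covers automorphisms, relies on
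a quantitative form of the regularization.

We show here that these steps can all be avoided. Denote by $d_s$ the spectral
radius of $f^*$ on $H^{s,s}(X,\R)$, called the {\it dynamical degree of order
$s$}. The result to be proved is the following.

\medskip
\noindent
{\bf Theorem (Dinh--Sibony).} {\it Let $1\leq q\leq k$ and let
$V\subset H^{q,q}(X,\R)$ be an $f^*$-invariant subspace. Suppose that every
complex eigenvalue $\lambda$ of $f^*_{|V}$ satisfies $|\lambda|>d_{q-1}$. If two
positive closed $(q,q)$-currents have the same class and this class belongs to
$V$, then they are equal.}

\medskip

The idea is to work on the test form and to leave the currents alone. The
difference of two cohomologous currents takes the same value on two test forms
$\Phi$ and $\Psi$ as soon as $\ddc\Phi=\ddc\Psi$. We choose $\Psi$ bounded
pointwise, from above and below, by a {\it smooth closed} form whose class we
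control. The value of a positive closed current on $\Psi$ is then bounded by a
cup-product. The only analytic facts behind the majorant are the inequality
$u\leq e^u$ and the local integrability of $1/|z|$ on $\C$.

The ingredients have precedents. The kernel which gives $\Psi$ is due to Gillet
and Soul\'e \cite{GS} and is the one used in \cite{DS10}; we include its
construction. Dinh, Nguy\^en and Vu \cite[Section 2]{DNV} dominate this kernel by
a logarithm times a power of a K\"ahler form, in order to characterize bounded
and continuous super-potentials; see also \cite{Ahn}. Cutting the logarithm at a
variable level comes from the projective case \cite{DS09}. Transporting the
currents and the test form by $f^n$ is the dynamical step of \cite{DS10}. Our
contribution is to combine the domination and the cutting into one pointwise
inequality between smooth forms, Proposition \ref{prop_majorant}, and to observe
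that it suffices for the theorem.

Section \ref{section_background} collects the textbook facts that we use and
constructs the kernel. The majorant is obtained in Section
\ref{section_majorant}, and the theorem is deduced in Section
\ref{section_dynamics}.

\medskip
\noindent
{\bf Main notations and conventions.} We put
$\ddc={i\over\pi}\partial\overline\partial$. We write $\{S\}$ for the class of a
closed form or current $S$, and $[E]$ for the current of integration on a
hypersurface $E$. A norm $\|\cdot\|$ is fixed on each cohomology group. The letter
$C$ stands for positive constants which may change from line to line. They depend
only on $(X,\omega)$ and on the choices made in Section \ref{section_background},
and also on $f$ in Section \ref{section_dynamics}.

\section{Background on forms and kernels} \label{section_background}

The facts recalled in Section \ref{section_kahler} can be found in
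\cite{Demailly,Voisin}.

\subsection{Positivity and blow-up} \label{section_kahler}

\noindent
$\bullet$ {\bf Positive forms.} For an $(s,s)$-form, {\it positive} will mean
strongly positive: at each point the form is a sum of products
$i\alpha_1\wedge\overline\alpha_1\wedge\ldots\wedge
i\alpha_s\wedge\overline\alpha_s$ with $\alpha_j$ of bidegree $(1,0)$. Of a
positive current we only ask that it be non-negative on smooth positive test
forms. So the theorem will be proved for weakly positive currents as well.

Positivity of forms is preserved by wedge-products, by holomorphic pull-backs and
by integration along the fibers of a proper holomorphic submersion. We write
$\pm\Psi\leq\Omega$ when $\Omega+\Psi$ and $\Omega-\Psi$ are both positive. Such
inequalities can be multiplied:
\begin{equation} \label{eq_product}
\pm\Psi\leq\Omega\ \mbox{ and }\ \pm\Psi'\leq\Omega'
\quad\Longrightarrow\quad \pm\Psi\wedge\Psi'\leq\Omega\wedge\Omega'.
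\end{equation}
Indeed, $2(\Omega\wedge\Omega'\pm\Psi\wedge\Psi')
=(\Omega+\Psi)\wedge(\Omega'\pm\Psi')+(\Omega-\Psi)\wedge(\Omega'\mp\Psi')$.
The powers of a K\"ahler form are interior to the cones of positive forms. Hence,
on any compact K\"ahler manifold, a continuous real $(s,s)$-form $\Psi$ satisfies
\begin{equation} \label{eq_bound}
\pm\Psi\leq C\|\Psi\|_\infty\,\omega^s.
\end{equation}

\noindent
$\bullet$ {\bf The $\ddc$-lemma.} On a compact K\"ahler manifold, a real
$d$-exact $(s,s)$-current is equal to $\ddc U$ for some real current $U$ of
bidegree $(s-1,s-1)$. If the given current is smooth, $U$ can be taken smooth.

\medskip
\noindent
$\bullet$ {\bf Blow-up of the diagonal.} Let $\pi:Y\to X\times X$ be the blow-up
of the diagonal, $E$ its exceptional hypersurface, and $\Pi_1,\Pi_2:Y\to X$ the
two projections. The manifold $Y$ carries a K\"ahler form $\widehat\omega$
\cite[Proposition 3.24]{Voisin}. Near a point of $E$, use the same chart on both
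factors of $X\times X$. After permuting its coordinates, we have coordinates
$(x,z,v)\in\C^k\times\C\times\C^{k-1}$ on $Y$ in which
$$\Pi_1=x,\qquad \Pi_2=x+(z,zv),\qquad E=\{z=0\}.$$
So $\Pi_1$ is a submersion and $\Pi_1=\Pi_2$ on $E$. The map $\Pi_1:E\to X$ is a
$\P^{k-1}$-bundle, and $\mathcal O(E)$ restricts to $\mathcal O(-1)$ on its
fibers.

Let $\varphi$ be the logarithm of the norm of the canonical section of
$\mathcal O(E)$, for a smooth Hermitian metric scaled so that $\varphi\leq-1$.
This function is smooth off $E$, and $\varphi-\log|z|$ is smooth in the above
coordinates. The Poincar\'e--Lelong formula reads
$$\ddc\varphi=[E]-\gamma,$$
where $\gamma$ is a smooth closed real $(1,1)$-form. The form $(-\gamma)^{k-1}$
has integral $1$ on the fibers of $E\to X$.

Finally, the formula for the cohomology of a blow-up
\cite[Theorem 7.31]{Voisin} gives
\begin{equation} \label{eq_blowup}
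H^{k,k}(Y,\R)=\pi^*H^{k,k}(X\times X,\R)\ \oplus\
\bigoplus_{j=1}^{k-1}\{\gamma\}^j\smile\Pi_1^*H^{k-j,k-j}(X,\R).
\end{equation}
The last summands are usually written as direct images of classes on $E$. The
projection formula puts them in the above form, since $\{\gamma\}$ is the class
of $E$.

\subsection{Transforms and the $\ddc$-equation}

Given a form $\Theta$ on $Y$ and a smooth form $R$ on $X$, put
$$\L_\Theta(R):=(\Pi_1)_*\big(\Theta\wedge\Pi_2^*R\big).$$

\begin{lemma} \label{lemma_smooth}
Let $\Theta$ be a smooth form multiplied by $1$, $\varphi$ or $e^{-\varphi}$. Then
$\L_\Theta(R)$ is a smooth form, given at every point by integration along the
fiber of $\Pi_1$.
\end{lemma}
\proof
Use a partition of unity on $Y$. Only the charts meeting $E$ need attention.
There, the coefficients of $\L_\Theta(R)$ are sums of integrals in $(z,v)$ of
functions $h(z)g(x,z,v)$, where $g$ is smooth with compact support and $h$ is
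$1$, $\log|z|$ or $1/|z|$. Since $h$ is locally integrable and independent of
$x$, we can differentiate under the integral sign.
\endproof

The next statement is the construction of Gillet and Soul\'e
\cite[Section 1.3]{GS}, in the form used in \cite{DS10,DNV}.

\begin{lemma} \label{lemma_kernel}
There are smooth real $(k-1,k-1)$-forms $\eta$ and $\beta$ on $Y$ such that
$K:=\varphi\eta+\beta$ satisfies $\ddc\L_K(R)=R$ for every smooth exact
$(s,s)$-form $R$ on $X$, $1\leq s\leq k$.
\end{lemma}
\proof
Decompose the class of $\gamma\wedge(-\gamma)^{k-1}$ according to
(\ref{eq_blowup}). We get smooth closed real forms $\alpha$ of bidegree $(k,k)$
on $X\times X$ and $a_j$ of bidegree $(k-j,k-j)$ on $X$ such that, for
$$\eta:=(-\gamma)^{k-1}+\sum_{j=1}^{k-1}\gamma^{j-1}\wedge\Pi_1^*a_j,$$
the form $\gamma\wedge\eta$ is cohomologous to $\pi^*\alpha$. By the K\"unneth
formula, we may take $\alpha$ to be a finite sum of products $b(x)\wedge b'(y)$
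of closed forms. The $\ddc$-lemma gives a smooth real $\beta$ with
$\ddc\beta=\gamma\wedge\eta-\pi^*\alpha$. Since $\eta$ is closed, we have
$\ddc K=[E]\wedge\eta-\pi^*\alpha$. Since $R$ is closed, it follows that
$$\ddc\L_K(R)=(\Pi_1)_*\big([E]\wedge\eta\wedge\Pi_2^*R\big)
-(\Pi_1)_*\big(\pi^*\alpha\wedge\Pi_2^*R\big).$$
The $a_j$ have positive degree, so $\eta$ has integral $1$ on the fibers of
$E\to X$. As $\Pi_2=\Pi_1$ on $E$, the first term is $R$. The second term is a sum
of forms $b\int_X b'\wedge R$, and these vanish because $b'$ is closed and $R$ is
exact.
\endproof

\section{Closed majorants} \label{section_majorant}

This section contains the main estimate. It involves no dynamics.

\subsection{Pointwise bound for potentials}

For a smooth form $\Omega$ on $X$, define
$\widetilde\Omega:=\L_{\widehat\omega^{k-1}}(\Omega)$. The map
$\Omega\mapsto\widetilde\Omega$ commutes with $d$, so it induces a linear map from
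$H^{s,s}(X,\R)$ to $H^{s-1,s-1}(X,\R)$. Thus, if $\Omega$ is a closed real
$(s,s)$-form, then $\widetilde\Omega$ is smooth and closed, and
\begin{equation} \label{eq_class}
\|\{\widetilde\Omega\}\|\leq C\|\{\Omega\}\|.
\end{equation}

\begin{proposition} \label{prop_majorant}
Let $R$ and $\Omega$ be smooth real $(s,s)$-forms on $X$, $1\leq s\leq k$, such
that $\pm R\leq\Omega\leq M\omega^s$ for some constant $M$. Then for every
$t\geq0$
$$\pm\L_K(R)\leq C\big(t\,\widetilde\Omega+Me^{-t}\omega^{s-1}\big).$$
\end{proposition}
\proof
Since $|\varphi|\geq1$, inequality (\ref{eq_bound}) applied on $Y$ to $\eta$ and
$\beta$ gives $\pm K\leq C|\varphi|\widehat\omega^{k-1}$ off $E$. The inequality
$u\leq e^u$, for $u=|\varphi|-t$, gives
$$|\varphi|\leq t+e^{-t}e^{-\varphi}.$$
Using (\ref{eq_product}), we obtain off $E$
\begin{align*}
\pm K\wedge\Pi_2^*R
&\leq C|\varphi|\,\widehat\omega^{k-1}\wedge\Pi_2^*\Omega\\
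&\leq Ct\,\widehat\omega^{k-1}\wedge\Pi_2^*\Omega
+CMe^{-t}\,e^{-\varphi}\widehat\omega^{k-1}\wedge\Pi_2^*\omega^s.
\end{align*}
Integrate along the fibers of $\Pi_1$, in which $E$ has measure zero. The first
term gives $Ct\,\widetilde\Omega$. The second gives $CMe^{-t}$ times
$\L_{e^{-\varphi}\widehat\omega^{k-1}}(\omega^s)$. By Lemma \ref{lemma_smooth},
the latter is a fixed smooth form, so it is at most $C\omega^{s-1}$.
\endproof

\subsection{Comparison of cohomologous currents}

\begin{proposition} \label{prop_compare}
Let $S$ and $S'$ be positive closed $(q,q)$-currents in the same class $c$, with
$1\leq q\leq k$. Let $\Phi$ be a smooth real $(k-q,k-q)$-form and $\Omega$ a
smooth closed form such that $\pm\ddc\Phi\leq\Omega\leq M\omega^{k-q+1}$. Then for
every $t\geq0$
$$|\langle S-S',\Phi\rangle|\leq C\|c\|\big(t\,\|\{\Omega\}\|+Me^{-t}\big).$$
\end{proposition}
\proof
By Lemmas \ref{lemma_smooth} and \ref{lemma_kernel}, the form
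$\Psi:=\L_K(\ddc\Phi)$ is smooth and satisfies $\ddc\Psi=\ddc\Phi$. Writing
$S-S'=\ddc U$, we get
$$\langle S-S',\Phi\rangle=\langle U,\ddc\Phi\rangle
=\langle U,\ddc\Psi\rangle=\langle S-S',\Psi\rangle.$$
Proposition \ref{prop_majorant} bounds $\pm\Psi$ by a smooth closed form. Since
$S$ is positive and closed, we deduce that
$$|\langle S,\Psi\rangle|\leq
C\,c\smile\big(t\{\widetilde\Omega\}+Me^{-t}\{\omega^{k-q}\}\big).$$
The same bound holds for $S'$, and we conclude with (\ref{eq_class}).
\endproof

\begin{remark}\rm
The logarithmic bound of \cite{DS10} allows $\ddc\Phi$ to be a difference of
singular positive closed currents of bounded mass. Here we ask for a smooth
closed majorant $\Omega$. This is why no regularization is needed. It costs
nothing in dynamics, because $\Omega$ can be transported together with $\Phi$.
\end{remark}

\section{Application to automorphisms} \label{section_dynamics}

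\subsection{Iterates of cohomologous currents}

Fix $1\leq q\leq k$ and let $\lambda_n$ be the operator norm of $(f^n)^*$ on
$H^{q-1,q-1}(X,\R)$. We have $\lambda_n\geq d_{q-1}^n>0$ and
$\lambda_n^{1/n}\to d_{q-1}$. Recall that $f_*=(f^{-1})^*$ preserves positivity
and commutes with $\ddc$. Exponential estimates like the next one are known by
the methods of \cite{DS10}; see \cite{DSmix,Ahn,BBR}.

\begin{proposition} \label{prop_speed}
Let $S$ and $S'$ be positive closed $(q,q)$-currents in the same class $c$. Then,
for all $n\geq1$ and all smooth real $(k-q,k-q)$-forms $\Phi$,
$$|\langle (f^n)^*(S-S'),\Phi\rangle|\leq
C\,n\lambda_n\|c\|\,\|\ddc\Phi\|_\infty.$$
\end{proposition}
\proof
Put $s:=k-q+1$. By (\ref{eq_bound}) and homogeneity, it is enough to obtain the
bound $Cn\lambda_n\|c\|$ when $\pm\ddc\Phi\leq\omega^s$. Choose $A>0$ with
$f_*\omega^s\leq A\omega^s$ and $B>0$ with $Ae^{-B}\leq d_{q-1}$. The smooth forms
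$\Phi_n:=(f^n)_*\Phi$ and $\Omega_n:=(f^n)_*\omega^s$ satisfy
$$\pm\ddc\Phi_n\leq\Omega_n\leq A^n\omega^s,$$
and $\Omega_n$ is closed. By Poincar\'e duality, $(f^n)_*$ on $H^{s,s}(X,\R)$ is
the transpose of $(f^n)^*$ on $H^{q-1,q-1}(X,\R)$. Hence
$\|\{\Omega_n\}\|\leq C\lambda_n$. Proposition \ref{prop_compare} with $M=A^n$ and
$t=Bn$ gives
$$|\langle (f^n)^*(S-S'),\Phi\rangle|=|\langle S-S',\Phi_n\rangle|
\leq C\|c\|\big(n\lambda_n+d_{q-1}^n\big).$$
This is the desired bound, since $d_{q-1}^n\leq\lambda_n$.
\endproof

\subsection{Uniqueness and convergence}

\noindent
{\bf End of the proof of the Theorem.}
Let $S$ and $S'$ be positive closed currents in a class $c\in V$. The currents
$(f^n)_*S$ and $(f^n)_*S'$ are positive, closed and belong to the class
$(f^n)_*c$. Applying Proposition \ref{prop_speed} to them, we obtain for every
smooth real test form $\Phi$
\begin{equation} \label{eq_final}
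|\langle S-S',\Phi\rangle|\leq
C\,n\lambda_n\|(f^n)_*c\|\,\|\ddc\Phi\|_\infty.
\end{equation}
Choose $\delta>d_{q-1}$ strictly smaller than the moduli of all eigenvalues of
$f^*_{|V}$. On $V$, the operator $f_*$ is the inverse of $f^*$, so its spectral
radius is less than $1/\delta$. Therefore $\|(f^n)_*c\|=O(\delta^{-n})$. Since
$\lambda_n^{1/n}\to d_{q-1}<\delta$, the right-hand side of (\ref{eq_final}) tends
to $0$. Hence $S=S'$.
\hfill $\square$

\medskip

The consequences drawn in \cite{DS10} for Green currents follow as in that paper.
We record them in the following form.

\begin{corollary}
Let $V$ be as in the Theorem. If the classes of positive closed $(q,q)$-currents
$S_n$ converge to $c\in V$, then $S_n$ converges to the unique positive closed
current in $c$. Moreover, a positive closed $(q,q)$-current $T$ with
$f^*T=\lambda T$ and $\lambda>d_{q-1}$ is the only positive closed current in its
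class. This applies to the Green currents, for which $\lambda=d_q>d_{q-1}$.
\end{corollary}
\proof
The masses $\{S_n\}\smile\{\omega^{k-q}\}$ are bounded, so the sequence $(S_n)$ is
relatively compact. Its limit values are positive closed currents in $c$, and they
coincide by the Theorem. For the second assertion, take $V=\R\{T\}$.
\endproof

\end{document}
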